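\documentclass[11pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Gaussian Relay-Eavesdropper Channel:\\ Approximate Secrecy Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an explicit approximation of the secrecy capacity of the Gaussian relay-eavesdropper channel of Lai and El Gamal, for arbitrary strengths of its five links. We derive an upper bound that uses the causality of the relay, and we match it with a strategy called Echo-Forwarding (EF). In EF the relay jams the eavesdropper, computes the jammed signal that the eavesdropper has heard, and sends it openly to the destination. The two bounds differ by an absolute constant whenever the relay hears the source at least as well as one of the two receivers does. For any link strengths, they differ by $\log(1/\epsilon)+O(1)$ bits outside a fraction $\epsilon$ of the channel gains. This determines the secure generalized degrees of freedom for almost all gains. Some exceptional set is necessary: with fixed gains, a deaf helper provides $1/2$ secure degree of freedom if and only if the cross ratio of the gains is irrational, whereas a listening relay provides exactly $1/2$ for every cross ratio other than one.
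\end{abstract}

\section{Introduction}

The study of information theoretic secrecy began with Shannon's cipher system~\cite{Shannon}. Wyner~\cite{Wyner} showed that channel noise can take the place of the key, and Csisz\'ar and K\"orner~\cite{CK} found the secrecy capacity of every discrete memoryless wiretap channel. That capacity vanishes when the eavesdropper has the less noisy channel. Lai and El Gamal~\cite{LE} showed that a relay~\cite{CE} can remove this obstacle. They gave an outer bound for the resulting four-terminal network and analyzed several strategies. Among these are Decode and Forward (DF) and Noise-Forwarding (NF), in which the relay transmits dummy codewords.

Our starting point is the problem singled out at the end of~\cite{LE}, that of closing the gap between the two sides. In the Gaussian channel this gap is unbounded. For fixed generic gains and power $P$, the outer bound of~\cite{LE} grows as $\frac12\log P$, while the DF and NF rates computed there stay bounded. We show that the secrecy capacity is $\frac14\log P+O(1)$. More generally, we give a formula $F$ in the five gains and prove
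\[
F-\Delta-O(1)\le C_s\le F+O(1)
\]
with absolute constants. The term $\Delta$ is explicit. It is zero unless the source-relay link is the weakest of the three links leaving the source, and for any link strengths it exceeds $t$ on at most a fraction $18\cdot2^{-t}$ of the gains. We also prove that it cannot be omitted.

The closest earlier results concern a relay that does not listen. For this helper model, NF and cooperative jamming~\cite{TY} were unified in~\cite{Tang}, and He and Yener~\cite{HY} obtained unbounded rates with structured codes. Xie and Ulukus~\cite{XU} proved that the secure degrees of freedom equal $1/2$ for almost all gains. Fritschek and Wunder~\cite{FW} obtained a constant gap in part of the parameter range, assuming equal gains at the eavesdropper. Chen and Geng~\cite{CG} found the secure generalized degrees of freedom (GDoF) of a symmetric one-parameter family. They also gave an upper bound for asymmetric helper channels, which we show is not always tight. For a listening relay, Xu, Ding and Dai enlarged the achievable rates by combining jamming with partial DF~\cite{XDD1} and with noisy network coding~\cite{XDD2}. Tight results are known for some models with orthogonal or parallel links~\cite{ASCP,AZV,LZK}. To our knowledge, the secure GDoF was not known for the network of~\cite{LE}, nor for the general asymmetric helper channel.

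Several of our ingredients come from earlier work. The alignment of discrete jamming at the eavesdropper is from~\cite{HY,XU}. Playing the benefit of jamming against its cost at the destination is the converse method of~\cite{XU}, refined in~\cite{FW,CG}. Those converses use the independence of the two inputs, which fails here. Resending an overheard signal is familiar from broadcasting with delayed channel knowledge~\cite{YKPS}. Constant gaps outside an outage set were introduced in~\cite{NM}. A loss of degrees of freedom at rational gains was found for interference channels in~\cite{EO}; see also~\cite{WSV}.

Logarithms are binary and $[x]^+=\max\{0,x\}$. Boldface letters are vectors, $\lfloor\cdot\rfloor$ acts on each coordinate, and $\langle x\rangle$ is the distance from $x$ to the nearest integer. Constants in $O(\cdot)$ are absolute unless stated otherwise. We have not tried to make them small.

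Section~\ref{sec:model} fixes the model. Section~\ref{sec:main} states the upper bound, the EF strategy and the approximation theorem. Section~\ref{sec:ex} works out their consequences, and Section~\ref{sec:con} lists what remains open. The theorems are proved in the appendices.

\section{The Relay-Eavesdropper Channel}\label{sec:model}

The source and the relay send $X_1$ and $X_2$ over a memoryless channel $p(y,y_1,y_2|x_1,x_2)$ known to all terminals. The destination, the relay and the eavesdropper observe $Y$, $Y_1$ and $Y_2$, respectively. In a code of length $n$ and rate $R$, the source maps a uniform message $W\in\{1,\dots,2^{nR}\}$ stochastically to $\bX_1$. The relay input $X_{2,i}$ is a function of $Y_1^{i-1}$ and of the relay's private randomness $\Omega$. As in~\cite{LE}, $R$ is an achievable perfect secrecy rate if, for every $\epsilon>0$ and all large $n$, some code has error probability at most $\epsilon$ and $I(W;\bY_2)\le n\epsilon$. The secrecy capacity $C_s$ is the supremum of these rates.

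The Gaussian channel is
\[
Y=h_{sd}X_1+h_{rd}X_2+Z,\qquad Y_1=h_{sr}X_1+Z_1,\qquad Y_2=h_{sw}X_1+h_{rw}X_2+Z_2,
\]
with real gains, independent $\mathcal N(0,1)$ noises and $\E\|\bX_j\|^2\le nP_j$. We rescale both inputs to unit power, so that the gains become $g_{sj}=h_{sj}\sqrt{P_1}$ and $g_{rj}=h_{rj}\sqrt{P_2}$. The \emph{level} of a link is
\[
\ell_{ij}=\lfloor\log\max\{1,|g_{ij}|\}\rfloor .
\]
Thus $|g_{ij}|<2^{\ell_{ij}+1}$ always, and $|g_{ij}|\ge2^{\ell_{ij}}$ if $\ell_{ij}\ge1$. When the four gains involved are nonzero, the \emph{cross ratio} is
\[
\lambda=\frac{g_{sd}\,g_{rw}}{g_{rd}\,g_{sw}}=\frac{h_{sd}\,h_{rw}}{h_{rd}\,h_{sw}} .
\]

\section{Main Results}\label{sec:main}

We begin with the upper bound. The eavesdropper sees the leading
\[
\tau_1=[\ell_{sw}-\ell_{rw}]^+\qquad\text{and}\qquad\tau_2=[\ell_{rw}-\ell_{sw}]^+
\]
bits of $X_1$ and $X_2$, respectively, free of interference. Discounting these bits, put
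\begin{gather*}
a=[\ell_{sd}-\tau_1]^+,\qquad r=[\ell_{sr}-\tau_1]^+,\qquad b=\ell_{rd},\qquad\beta=[b-\tau_2]^+,\\
m=\max\{a,r\},\qquad\mu=\max\{a,\beta\},\qquad c=\min\{\ell_{sw},\ell_{rw},m,\beta\},\qquad\nu=m-c .
\end{gather*}
Informally, $m$ further bits of the source reach a legitimate terminal. The upper $c$ of them need jamming that disturbs the destination, and the lower $\nu$ can be hidden at no cost. Define
\begin{equation}\label{eq:F0}
\begin{split}
F_0=\min\Big\{&m,\ \ \mu,\ \ \frac{\max\{a,b\}+\nu}{2},\ \ \max\{a-c,\ b+[r-c]^+\},\\
&\frac{\mu+\nu+r}{2},\ \ \max\{\nu+r,\ \beta\}\Big\},
\end{split}
\end{equation}
which depends only on the five levels. Finally, let
\[
M=\frac12\log\Big(1+\frac{g_{sd}^2+g_{rd}^2+(g_{sd}g_{rw}-g_{rd}g_{sw})^2}{1+g_{sw}^2+g_{rw}^2}\Big),\qquad F=\min\{F_0,M\}.
\]

\begin{thm}\label{thm:up}
Every Gaussian relay-eavesdropper channel satisfies $C_s\le F+O(1)$.
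\end{thm}
\begin{IEEEproof}
See Appendix~\ref{ap:up}.
\end{IEEEproof}

The term $M$ is the familiar bound obtained by merging the source and the relay into one two-antenna transmitter~\cite{KW}. With $\bg_d=(g_{sd},g_{rd})$ and $\bg_w=(g_{sw},g_{rw})$, elementary algebra gives
\begin{equation}\label{eq:M}
2^{2M}=\min_{\zeta\in\mathbb R}\big(1+\zeta^2+\|\bg_d-\zeta\bg_w\|^2\big)
=1+\max_{\|\mathbf u\|^2+(\bg_w\cdot\mathbf u)^2\le1}(\bg_d\cdot\mathbf u)^2 .
\end{equation}
The outer bound of \cite[Theorem 1]{LE} always admits the secrecy rate $M-\frac12$. To see this, take its $U$ and $V_2$ constant, and let $V_1=(X_1,X_2)$ be the maximizer $\mathbf u$ times a standard Gaussian variable. The improvement therefore comes from $F_0$.

Next we describe Echo-Forwarding, for a general channel. The source sends a part $S$ that the relay decodes and a part $T$ that it does not. The two terminals jointly resend the previous decoded part through $U$. The relay jams with a memoryless sequence $K$, and may add a dummy codeword $V$ as in NF. After decoding $S$, it computes an \emph{echo} $L=\varphi(S,K)$ and sends it in the next block through a codeword $Q$. If the eavesdropper has already heard $L$, this costs no secrecy. For the destination, which heard a different mixture of $S$ and $K$, the echo is a new equation.

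\begin{thm}\label{thm:ef}
Fix a distribution
\[
p(u,s,t)\,p(q,v)\,p(k)\,p(x_1|u,s,t)\,p(x_2|u,q,v,k)\,p(y,y_1,y_2|x_1,x_2)
\]
and a function $L=\varphi(S,K)$ with values in a finite set $\mathcal L$, and put $R_L=\log|\mathcal L|$. Suppose that $R_S,R_T,R_V\ge0$ satisfy
\begin{align}
R_S&<I(S;Y_1|U),\label{eq:c1}\\
R_V&<I(V;Y_2,L|U,S,T,Q),\label{eq:c2}\\
R_{\mathcal A}+R_{\mathcal B}&<I\big(\mathcal A,\mathcal B;Y,L\,\big|\,\{U,S,T,Q,V\}\setminus(\mathcal A\cup\mathcal B)\big)\label{eq:c3}
\end{align}
for all
\begin{align*}
(\mathcal A,R_{\mathcal A})&\in\{(\emptyset,0),\ (\{T\},R_T),\ (\{U,S,T\},R_S+R_T)\},\\
(\mathcal B,R_{\mathcal B})&\in\{(\emptyset,0),\ (\{V\},R_V),\ (\{Q,V\},R_L+R_V)\},
\end{align*}
where any inequality whose left side is zero is waived. Then
\begin{equation}\label{eq:ef}
C_s\ge R_S+R_T+R_V-I(U,S,T,V;Y_2,L|Q).
\end{equation}
This holds for finite alphabets, and for the Gaussian channel if the rescaled inputs have $\E X_j^2<1$.
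\end{thm}
\begin{IEEEproof}
See Appendix~\ref{ap:ef}.
\end{IEEEproof}

Three remarks relate this to~\cite{LE}. Variables that are not mentioned are constant.
\begin{enumerate}
\item The choice $(T,V)=(V_1,V_2)$ gives the NF secrecy rate of \cite[Theorem 3]{LE} when $I(V_2;Y_2)\le I(V_2;Y)$. The choice $(T,Q)=(V_1,V_2)$ gives it in the opposite case.
\item The choice $(S,U)=(V_1,V_2)$ gives the DF secrecy rate of \cite[Theorem 2]{LE} for prefix channels of the form $p(x_1|v_1,v_2)p(x_2|v_2)$.
\item EF does not compress $Y_1$, and we do not claim that it dominates compression schemes such as~\cite{XDD2} on every channel.
\end{enumerate}

In the Gaussian channel, jamming that covers bits heard by the relay is removed with the help of the echo. The remaining jamming must be separated from the message by the destination alone, and here the arithmetic of $\lambda$ enters. If $F_0\le\nu+r$, let $\Delta=0$. Otherwise $c>r\ge0$, so $\lambda$ is defined. In that case let $x=\lambda$ if $a\ge\beta$ and $x=1/\lambda$ if $a<\beta$, and put
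\begin{equation}\label{eq:Delta}
\begin{gathered}
N=2^{\min\{a,\beta\}-F_0+2},\qquad
\theta=\min\Big\{1,\ |x-1|,\ \min_{t\in\mathbb Z,\,1\le t\le N}N\langle tx\rangle\Big\},\\
\Delta=\min\{F_0-\nu-r,\ \log(1/\theta)\}.
\end{gathered}
\end{equation}

\begin{thm}\label{thm:gap}
There is an absolute constant $\kappa$ such that, for all gains and powers,
\[
F-\Delta-\kappa\le C_s\le F+\kappa .
\]
Moreover:
\begin{enumerate}
\item $\Delta=0$ whenever $|h_{sr}|\ge\min\{|h_{sd}|,|h_{sw}|\}$.
\item Fix any five levels and the signs of the gains. If the $|g_{ij}|$ are independent and uniform on the intervals with these levels, then $\Pr\{\Delta>t\}\le18\cdot2^{-t}$ for all $t\ge0$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{ap:gap}.
\end{IEEEproof}

\section{Examples}\label{sec:ex}

\subsection{Generalized Degrees of Freedom}

Let $g_{ij}=\bar h_{ij}P^{\alpha_{ij}/2}$ with $\alpha_{ij}\ge0$. Write $f(\alpha)$ for the value of \eqref{eq:F0} when each $\ell_{ij}$ is replaced by $\alpha_{ij}$. We allow $\bar h_{sr}=0$ if $\alpha_{sr}=0$, which is the helper channel.

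\begin{cor}\label{cor:gdof}
For every $\alpha$ and almost every $(\bar h_{sd},\bar h_{rd},\bar h_{sw},\bar h_{rw})$,
\[
\limsup_{P\to\infty}\frac{C_s}{\frac12\log P}=f(\alpha),
\]
and the ratio converges to $f(\alpha)$ along $P=2^j$.
\end{cor}
\begin{IEEEproof}
The function $f$ is Lipschitz and positively homogeneous, so $F_0/(\frac12\log P)\to f(\alpha)$. If $\bar h_{sd}\bar h_{rw}\ne\bar h_{rd}\bar h_{sw}$, the determinant in $M$ gives $M\ge\mu-o(\log P)$, so $F$ has the same limit. Now draw the four $|\bar h_{ij}|$ uniformly from dyadic intervals. Each $|g_{ij}|$ then takes at most two levels, and on a positive level its density is at most twice the uniform one. Also $\Delta=0$ if one of the four levels is zero. Hence $\Pr\{\Delta>\sqrt j\}=O(2^{-\sqrt j})$ at $P=2^j$. The Borel--Cantelli lemma and Theorem~\ref{thm:gap} finish the proof.
\end{IEEEproof}

For $\alpha_{sr}=0$, $\alpha_{sd}=\alpha_{rw}=1$ and $\alpha_{rd}=\alpha_{sw}=\sigma$, the formula gives $\min\{1,\frac32-\sigma,\max\{2-2\sigma,2\sigma-1\}\}$ if $\sigma\le1$, and $\min\{\frac\sigma2,[2-\sigma]^+\}$ if $\sigma\ge1$. This is the curve of~\cite{CG}.

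For an asymmetric example, take $\alpha_{sd}=\alpha_{sw}=1$, $\alpha_{rd}=\alpha_{rw}=2$ and $\alpha_{sr}\le1$. Then
\[
f(\alpha)=\frac{1+\alpha_{sr}}2 .
\]
At $\alpha_{sr}=0$ the value is $1/2$, while the upper bound of \cite[Corollary 1]{CG} is $1$. At $\alpha_{sr}=1$ the value is $1$, which is the GDoF with no secrecy constraint. Secrecy is then free, although the eavesdropper hears both transmitters as strongly as the destination does.

\subsection{A Listening Relay with Fixed Gains}

In this subsection and the next, $P_1=P_2=P\to\infty$. The gains $h_{sd},h_{rd},h_{sw},h_{rw}$ are fixed and nonzero, and constants may depend on the $h_{ij}$.

\begin{cor}\label{cor:listen}
If $h_{sr}\ne0$, then $C_s=\frac14\log P+O(1)$ for every $\lambda\ne1$, and $C_s=O(1)$ for $\lambda=1$.
\end{cor}
\begin{IEEEproof}
Each of $a,b,\beta,c,r$ is $\frac12\log P+O(1)$, and $\nu=O(1)$. So $F_0=\frac14\log P+O(1)$, and $\Delta=0$ for large $P$. Finally, $M=\frac12\log P+O(1)$ if $\lambda\ne1$, and $M=O(1)$ if $\lambda=1$.
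\end{IEEEproof}

\subsection{The Deaf Helper}

Now let $h_{sr}=0$, so that the relay learns nothing about the message. The next result identifies exactly the exceptional set in the almost-everywhere theorem of~\cite{XU}.

\begin{thm}\label{thm:deaf}
Let $h_{sr}=0$ and $D=\limsup_{P\to\infty}C_s/(\frac12\log P)$. Then $D=\frac12$ if $\lambda$ is irrational, and $D<\frac12$ if $\lambda$ is rational. If $\lambda$ is badly approximable, for example a quadratic irrational, then $C_s=\frac14\log P+O(1)$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{ap:deaf}.
\end{IEEEproof}

For rational $\lambda\ne1$ we still have $F=\frac14\log P+O(1)$, so Theorem~\ref{thm:gap} would be false without $\Delta$. By Corollary~\ref{cor:listen}, these are exactly the fixed channels on which listening increases $D$.

\section{Conclusions}\label{sec:con}

A converse based on causality and the EF strategy together locate the secrecy capacity of the Gaussian relay-eavesdropper channel within $\Delta+O(1)$ bits. They determine its secure GDoF for all link strengths and almost all gains. The exact capacity remains unknown, and our unspecified constants give no information at low power. Other open questions are the value of $D$ at rational cross ratios, the full rate-equivocation region, and the fading model of~\cite{LE} in which the eavesdropper's phases are unknown.

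\appendices

\section{Proof of Theorem~\ref{thm:up}}\label{ap:up}

The following standard fact is used whenever we bound the entropy of a rounded vector.

\begin{lem}\label{lem:round}
Let $\mathbf V$ take values in $\mathbb Z^n$ and let $t\ge0$. If $\E\|\mathbf V-\psi(\Gamma)\|^2=O(n4^t)$ for some function $\psi$ of a random element $\Gamma$, then $H(\mathbf V|\Gamma)\le nt+O(n)$.
\end{lem}
\begin{IEEEproof}
Add an independent uniform point of $[0,1)^n$ to $\mathbf V-\lfloor\psi(\Gamma)\rfloor$. The sum has differential entropy $H(\mathbf V-\lfloor\psi(\Gamma)\rfloor)\ge H(\mathbf V|\Gamma)$ and second moment $O(n4^t)$. Apply the Gaussian maximum entropy bound.
\end{IEEEproof}

Take a code of rate $R$ with $\epsilon\le1/(1+R)$. For integers $t\ge0$ put
\[
\xi_t=\lfloor2^{\tau_1+t}\bX_1\rfloor,\qquad\eta_t=\lfloor2^{\tau_2+t}\bX_2\rfloor,\qquad\bar\bY=\lfloor g_{sd}\bX_1+g_{rd}\bX_2\rfloor .
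\]
For $t\le t'$, the vector $\xi_t$ is a function of $\xi_{t'}$, and $H(\xi_{t'}|\xi_t)\le n(t'-t)$. By the definitions,
\begin{equation}\label{eq:sizes}
|g_{sd}|<2^{\tau_1+a+1},\qquad|g_{sr}|<2^{\tau_1+r+1},\qquad|g_{rd}|<2^{b+1}\le2^{\tau_2+\beta+1}.
\end{equation}

We need three preliminary estimates. First, $I(W;\bY|\bar\bY)\le h(\bY-\bar\bY)-h(\bZ)=O(n)$, so Fano's inequality gives
\begin{equation}\label{eq:fano}
nR\le I(W;\bar\bY)+O(n).
\end{equation}
Second, $H(\xi_0|\bY_2)=O(n)$ by Lemma~\ref{lem:round}, using the estimate $0$ if $\tau_1=0$ and $2^{\tau_1}\bY_2/g_{sw}$ if $\tau_1>0$. The same argument applies to $\eta_0$. By secrecy,
\begin{equation}\label{eq:public}
I(W;\xi_0,\eta_0)=O(n).
\end{equation}
Third, $\bX_2$ is a function of $(\bY_1,\Omega)$. So \eqref{eq:sizes} gives, for $t\ge r$,
\begin{equation}\label{eq:indep}
I(W,\bX_1;\bX_2|\xi_t)\le I(W,\bX_1;\bY_1|\xi_t)=h(\bY_1|\xi_t)-h(\bZ_1)=O(n).
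\end{equation}

\emph{Step 1: the terms $M$, $\mu$ and $m$.} For every $\zeta$,
\[
nR\le I(W;\bY|\bY_2)+O(n)\le h(\bY-\zeta\bY_2)-h(\bZ)+O(n).
\]
Since $\E\|\bY-\zeta\bY_2\|^2\le2n(1+\zeta^2+\|\bg_d-\zeta\bg_w\|^2)$, \eqref{eq:M} yields $R\le M+O(1)$. By \eqref{eq:sizes}--\eqref{eq:public}, we have $nR\le H(\bar\bY|\xi_0,\eta_0)+O(n)\le n\mu+O(n)$. Next, $H(\bar\bY|\xi_m,\bX_2)=O(n)$, so \eqref{eq:fano} and \eqref{eq:indep} give
\begin{equation}\label{eq:source}
nR\le I(W;\xi_m)+O(n).
\end{equation}
With \eqref{eq:public}, this yields $R\le m+O(1)$.

If $c=0$, the other four terms of \eqref{eq:F0} are at least $\min\{m,\mu\}$, and we are done. So assume $c\ge1$. Then $\eta_\beta=\lfloor2^b\bX_2\rfloor$ and $|g_{rd}|\ge2^b$, so $H(\eta_\beta|\bar\bY,\bX_1)=O(n)$. For any discrete $\Gamma$, \eqref{eq:fano} therefore implies
\begin{equation}\label{eq:dest}
nR\le I(W;\Gamma)+H(\bar\bY|\Gamma)-H(\eta_\beta|W,\bX_1,\Gamma)+O(n).
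\end{equation}
Define a coarse version of the eavesdropper's signal by
\[
\bar\bY_2=\big\lfloor2^{c-\min\{\ell_{sw},\ell_{rw}\}}(g_{sw}\bX_1+g_{rw}\bX_2)\big\rfloor
=\big\lfloor\gamma_12^{\tau_1+c}\bX_1+\gamma_22^{\tau_2+c}\bX_2\big\rfloor ,
\]
where $1\le|\gamma_j|<2$. The scale factor is at most one, so $H(\bar\bY_2|\bY_2)=O(n)$ and
\begin{equation}\label{eq:sec}
I(W;\xi_0,\bar\bY_2)=O(n).
\end{equation}
Since $c\le\beta$, we also have
\begin{equation}\label{eq:det}
H(\bar\bY_2|\xi_c,\eta_\beta)=O(n).
\end{equation}

\emph{Step 2: causality.} We claim that, for $t\ge\max\{c,r\}$,
\begin{equation}\label{eq:causal}
H(\xi_t|\xi_0)\le H(\bar\bY_2|\xi_0)+n(t-c)+O(n).
\end{equation}
Let $\Pi_i=(\Omega,\xi_0,\bar Y_2^{i-1},\xi_t^{i-1},Y_1^{i-1})$, where $\xi_0$ is the whole vector. Since $\Omega$ is independent of $\bX_1$,
\begin{align*}
H(\xi_t|\xi_0)&\le I(\bX_1;\bar\bY_2,\xi_t,\bY_1|\xi_0,\Omega)\\
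&\le\sum_{i=1}^n\Big[H(\bar Y_{2,i}|\Pi_i)+H(\xi_{t,i}|\bar Y_{2,i},\Pi_i)+I(\bX_1;Y_{1,i}|\xi_{t,i},\bar Y_{2,i},\Pi_i)\Big].
\end{align*}
The first terms add up to at most $H(\bar\bY_2|\xi_0)$. By strict causality, $\Pi_i$ determines $X_{2,i}$. Together with $\bar Y_{2,i}$, this confines $2^{\tau_1+t}X_{1,i}$ to an interval of length at most $2^{t-c}$, so the second term is at most $t-c+1$. The noise $Z_{1,i}$ is independent of $(\bX_1,\bar Y_{2,i},\Pi_i)$. The third term is thus at most $h(Y_{1,i}|\xi_{t,i})-h(Z_{1,i})\le\frac12\log5$. This proves \eqref{eq:causal}.

\emph{Step 3: the third and fourth terms.} Put $J=H(\eta_\beta|W,\bX_1)$. For $t\ge\max\{c,r\}$, applying \eqref{eq:sec}, \eqref{eq:det} and \eqref{eq:indep} in turn gives
\begin{align*}
H(\bar\bY_2|\xi_0)&\le H(\bar\bY_2|\xi_0,W)+O(n)\\
&\le H(\xi_t|\xi_0,W)+H(\eta_\beta|\xi_t)+O(n)\le H(\xi_t|\xi_0,W)+J+O(n).
\end{align*}
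Combining this with \eqref{eq:causal} and \eqref{eq:public},
\begin{equation}\label{eq:need}
I(W;\xi_t)\le n(t-c)+J+O(n).
\end{equation}
Taking $t=m$ and using \eqref{eq:source}, we get $nR\le n\nu+J+O(n)$. Taking $\Gamma=\xi_0$ in \eqref{eq:dest}, we get $nR\le n\max\{a,b\}-J+O(n)$. The sum of these two inequalities gives the third term of \eqref{eq:F0}.

Now take $t=\max\{c,r\}$ and $\Gamma=\xi_t$. Then $H(\bar\bY|\Gamma)\le n\max\{a-t,b\}+O(n)$. By \eqref{eq:dest} and \eqref{eq:need}, $R\le t-c+\max\{a-t,b\}+O(1)$. This is the fourth term.

\emph{Step 4: the last two terms.} If $r\ge c$, then $\nu+r\ge m$ and both terms are at least $\min\{m,\mu\}$. So let $r<c$, in which case $m=a$. Put $\Lambda=(\xi_r,\eta_r)$ and $J'=H(\eta_\beta|W,\bX_1,\eta_r)$. Lemma~\ref{lem:round} gives $H(\eta_r|\xi_r,\bar\bY_2)=O(n)$, so \eqref{eq:sec} implies
\begin{equation}\label{eq:sec2}
I(W;\Lambda,\bar\bY_2)\le nr+O(n).
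\end{equation}
Since $\eta_r$ is a function of $\bX_2$, \eqref{eq:indep} implies $I(W,\bX_1;\bX_2|\Lambda)=O(n)$. Together with $H(\xi_c|\bar\bY_2,\bX_2)=O(n)$ and \eqref{eq:det}, this gives
\begin{align*}
H(\xi_c|\Lambda)&\le H(\xi_c|\Lambda,\bX_2)+O(n)\le H(\bar\bY_2|\Lambda)+O(n),\\
H(\bar\bY_2|\Lambda,W)&\le H(\xi_c|\Lambda,W)+H(\eta_\beta|\Lambda)+O(n)\le H(\xi_c|\Lambda,W)+J'+O(n).
\end{align*}
Hence $I(W;\xi_c|\Lambda)\le I(W;\bar\bY_2|\Lambda)+J'+O(n)$. By \eqref{eq:sec2},
\begin{equation}\label{eq:need2}
I(W;\xi_c,\Lambda)\le nr+J'+O(n).
\end{equation}
From \eqref{eq:source} and \eqref{eq:need2}, $nR\le n(\nu+r)+J'+O(n)$. Since $H(\bar\bY|\Lambda)\le n(\mu-r)+O(n)$, taking $\Gamma=\Lambda$ in \eqref{eq:dest} gives $nR\le n\mu-J'+O(n)$. The sum gives the fifth term.

Finally, take $\Gamma=(\xi_c,\Lambda)$, for which $H(\bar\bY|\Gamma)\le n\max\{\nu,\beta-r\}+O(n)$. Then \eqref{eq:dest} and \eqref{eq:need2} give $R\le\max\{\nu+r,\beta\}+O(1)$, which is the sixth term.

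\section{Proof of Theorem~\ref{thm:ef}}\label{ap:ef}

We build an inner block Markov code with $B$ blocks of length $n$, and remove its leakage with an outer wiretap code.

\begin{enumerate}
\item \textbf{Codebook generation.} Independently for each block $j$, draw memoryless codewords $\mathbf u_j(w)$ according to $p(u)$. Superimpose $\mathbf s_j(w,\tilde w)$ according to $p(s|u)$, and then $\mathbf t_j(w,\tilde w,w')$ according to $p(t|u,s)$. Here $w$ and $\tilde w$ take $2^{nR_S}$ values, and $w'$ takes $2^{nR_T}$ values. For each $\mathbf l\in\mathcal L^n$, independently draw $\mathbf q_j(\mathbf l)$ according to $p(q)$, and superimpose $2^{nR_V}$ codewords $\mathbf v_j(\mathbf l,d)$ according to $p(v|q)$. Call the whole collection $\mathcal C$.

\item \textbf{Encoding.} The inner message $\bW=(w_j,w'_j)_{j=1}^B$ is uniform, and $w_0,\mathbf l_0$ are fixed. In block $j$ the source passes
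\[
\mathbf u_j(w_{j-1}),\quad\mathbf s_j(w_{j-1},w_j),\quad\mathbf t_j(w_{j-1},w_j,w_j')
\]
through $p(x_1|u,s,t)$. The relay draws an i.i.d.\ sequence $\mathbf k_j$ and a uniform index $d_j$. It passes
\[
\mathbf u_j(w_{j-1}),\quad\mathbf q_j(\mathbf l_{j-1}),\quad\mathbf v_j(\mathbf l_{j-1},d_j),\quad\mathbf k_j
\]
through $p(x_2|u,q,v,k)$. At the end of the block it decodes $w_j$ and computes $\mathbf l_j=\varphi(\mathbf s_j(w_{j-1},w_j),\mathbf k_j)$ letter by letter. The actual relay uses its estimates of the $w_j$. We analyze an ideal system in which it uses their true values. The two systems can be coupled to agree until the relay's first error.

\item \textbf{Decoding.} Each decoder compares information densities with thresholds $n(I-\epsilon)$, one for each relevant mutual information $I$ in a constraint that is not waived. The true candidate passes with probability tending to one. A candidate whose wrong codewords are conditionally independent of the output, given its correct ones, passes with probability at most $2^{-n(I-\epsilon)}$ for the corresponding $I$. The indices used in block $j$ are independent of the codebook of that block.

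By \eqref{eq:c1}, the relay finds $w_j$. The actual and ideal systems therefore agree with probability $1-o(1)$.

Suppose the destination knows $(w_j,\mathbf l_j)$. The pair $(\mathbf y_j,\mathbf l_j)$ is the output of the memoryless channel $p(y,l|u,s,t,q,v)$, and from it the destination decodes $(w_{j-1},w'_j,\mathbf l_{j-1},d_j)$. A wrong $w_{j-1}$ corresponds to $\mathcal A=\{U,S,T\}$, and a correct $w_{j-1}$ with a wrong $w'_j$ to $\mathcal A=\{T\}$. The pair $(\mathbf l_{j-1},d_j)$ determines $\mathcal B$ in the same way. Each class has at most $2^{n(R_{\mathcal A}+R_{\mathcal B})}$ candidates, so decoding succeeds by \eqref{eq:c3}. Given $(w_B,\mathbf l_B)$, backward decoding thus recovers $\bW$. By Fano's inequality, the actual system has
\begin{equation}\label{eq:inner}
I(\bW;\bY|\mathcal C)\ge nB(R_S+R_T)-n(R_S+R_L)-o(n).
\end{equation}

\item \textbf{Equivocation computation.} In the ideal system, let $O_j=(\bY_{2,j},\mathbf L_j)$ and $\mathbf D=(d_j)_{j=1}^B$. The transmitted codeword $\mathbf Q_j$ is a function of $(O^{j-1},\mathcal C)$. Given the five transmitted codewords of block $j$, $O_j$ is independent of $(\bW,\mathbf D,O^{j-1},\mathcal C)$. Averaged over $\mathcal C$, these codewords are i.i.d.\ across letters. Hence
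\begin{align*}
I(\bW,\mathbf D;O^B|\mathcal C)&\le\sum_{j=1}^BI(\bW,\mathbf D,O^{j-1},\mathcal C;O_j|\mathbf Q_j)\\
&\le nB\,I(U,S,T,V;Y_2,L|Q).
\end{align*}
By \eqref{eq:c2}, $\mathbf D$ can be decoded from $(\bW,O^B,\mathcal C)$. So $I(\mathbf D;O^B|\bW,\mathcal C)\ge nBR_V-o(n)$, and
\begin{equation}\label{eq:leak}
I(\bW;\bY_2|\mathcal C)\le nB\big[I(U,S,T,V;Y_2,L|Q)-R_V\big]+o(n).
\end{equation}
Conditioning on whether the two systems agree shows that the actual leakage exceeds this by at most $1+o(1)\,nB(R_S+R_T)=o(n)$.

For a fixed $\mathcal C$, independent repetitions of the inner code form a memoryless wiretap channel with finite input $\bW$. On it, every positive rate below $I(\bW;\bY)-I(\bW;\bY_2)$ is achievable with perfect secrecy, using codewords of asymptotically uniform type (see~\cite{CK}, and~\cite{BL} for continuous outputs and costs). By Carath\'eodory's theorem, time sharing among finitely many codebooks reproduces the averages over $\mathcal C$ of this difference and of the two transmit energies. Subtract \eqref{eq:leak} from \eqref{eq:inner} and divide by $nB$. Letting $n\to\infty$ and then $B\to\infty$ gives \eqref{eq:ef}.
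\end{enumerate}

\section{Proof of Theorem~\ref{thm:gap}}\label{ap:gap}

The upper bound is Theorem~\ref{thm:up}. For the lower bound we evaluate Theorem~\ref{thm:ef}, using the following elementary estimate.

\begin{lem}\label{lem:pam}
Let $X$ be uniform on $2^k$ real points at mutual distance at least $d$, and let $G\sim\mathcal N(0,\sigma^2)$ be independent of $X$. Then $h(X+G)\ge k+\log\min\{d,\sigma\}-1$.
\end{lem}
\begin{IEEEproof}
The sum of a unimodal density over a $d$-separated set is at most its maximum plus $1/d$. So the density of $X+G$ is at most $2^{-k}(1/\sigma+1/d)$.
\end{IEEEproof}

\emph{Step 1: the inputs.} Let $\Phi$ be either $F_0$ or $\min\{F_0,\nu+r\}$. For a positive integer $\kappa_0$ to be chosen later, put
\[
\rho=[\lfloor\Phi\rfloor-\nu-\kappa_0]^+,\qquad\rho_1=\min\{\rho,r\},\qquad\rho_2=\rho-\rho_1,\qquad\bar c=\max\{c,r\}.
\]
Let $\delta=\log(1/\theta)$ if $\rho_2>0$, and $\delta=0$ otherwise. We shall prove
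\begin{equation}\label{eq:goal}
C_s\ge\min\{\Phi,M\}-\delta-O(1),
\end{equation}
and may assume $\delta<\infty$. The second choice of $\Phi$ has $\rho_2=0$. The two choices together therefore give $C_s\ge F-\Delta-O(1)$.

The first three terms of \eqref{eq:F0} give
\begin{equation}\label{eq:rho}
\rho\le[c-\kappa_0]^+,\qquad\max\{a,b\}-\rho\ge\Phi .
\end{equation}
If $\rho_2>0$, then $\Phi=F_0>\nu+r$, $\rho_1=r<c$ and $m=a$. In this case \eqref{eq:F0} also gives
\begin{equation}\label{eq:rho2}
\nu+\rho\le F_0\le\min\{a,\beta\},\qquad\rho_2\le F_0-\nu-r\le\mu-F_0 .
\end{equation}

Take the following independent variables. Let $S_1,K_1$ be uniform on $\{0,\dots,2^{\rho_1}-1\}$, let $T_1,K_2$ be uniform on $\{0,\dots,2^{\rho_2}-1\}$, and let $U,Q,S_2,T_2,G_1,G_2$ be standard Gaussian. Set $S=(S_1,S_2)$, $T=(T_1,T_2)$ and $K=(K_1,K_2)$. Let $V$ be constant, $R_V=0$, and
\[
L=S_1+K_1\bmod2^{\rho_1},\qquad R_L=\rho_1 .
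\]
Let $\mathbf u=(u_1,u_2)$ attain the maximum in \eqref{eq:M}. Let $\gamma=2^{-\tau_1}g_{sw}/g_{rw}$ if $|g_{rw}|\ge1$, and $\gamma=0$ otherwise. Then $|\gamma|\le2$, and $\rho=0$ in the second case. The inputs are
\begin{align*}
X_1&=u_1U+2^{-\tau_1}\big(2^{-\rho_1}S_1+2^{-\rho}T_1+2^{-c}S_2+2^{-\bar c}T_2+2^{-m}G_1\big),\\
X_2&=u_2U+Q+\gamma\big(2^{-\rho_1}K_1+2^{-\rho}K_2\big)+2^{-b}G_2 .
\end{align*}
Their second moments are less than $9$. We transmit $X_j/3$, which amounts to keeping $X_j$ and giving each channel noise variance $9$. The constants in Steps 2--4 do not depend on $\kappa_0$.

\emph{Step 2: the eavesdropper.} Given $Q$, the pair $(Y_2,L)$ is a function of $S_1+K_1$, $T_1+K_2$ and
\[
Y_2'=(\bg_w\cdot\mathbf u)U+g_{sw}2^{-\tau_1}(2^{-c}S_2+2^{-\bar c}T_2)+\big[g_{sw}2^{-\tau_1-m}G_1+g_{rw}2^{-b}G_2+3Z_2\big].
\]
These three quantities involve disjoint sets of independent variables. Each of the two integer sums leaks at most one bit. Put $c_0=\min\{\ell_{sw},\ell_{rw}\}$. The part of $Y_2'$ outside the bracket has standard deviation $O(2^{c_0-c})$. The bracket has standard deviation at least $2^{c_0-c}$. This is supplied by $Z_2$ if $c=c_0$, by $G_1$ if $c=m<c_0$, and by $G_2$ if $c=\beta<c_0$. Therefore
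\begin{equation}\label{eq:O1}
I(U,S,T;Y_2,L|Q)=O(1).
\end{equation}

\emph{Step 3: the relay.} We claim that
\begin{equation}\label{eq:iS}
I(S;Y_1|U)\ge\rho_1+[r-c]^+-O(1).
\end{equation}
This is trivial if $r=0$. Otherwise $2^r\le|g_{sr}|2^{-\tau_1}<2^{r+1}$. Since $\rho_1\le\min\{r,c\}$, a linear function of $(Y_1,U)$ estimates $S_1$ with mean square error $O(1)$. Lemma~\ref{lem:round} then gives $I(S_1;Y_1|U)\ge\rho_1-O(1)$. If $r>c$, then $T_1=0$ and $\bar c=r$. Given $(U,S_1)$, the relay sees $S_2$ with amplitude at least $2^{r-c}$ in Gaussian noise of variance $O(1)$. This supplies the second term.

\emph{Step 4: the destination.} The pair $(S,L)$ determines $K_1$, and $G_1,G_2$ arrive with amplitude at most $2$. So $h(Y|U,S,T,Q,L)\le\rho_2+O(1)$. Each mutual information in \eqref{eq:c3} is thus at least
\[
h(Y|L,\text{the conditioning variables})-\rho_2-O(1).
\]
Together with the channel noise, $T_2$, $Q$ and $U$ contribute Gaussian terms to $Y$ with standard deviations at least $2^{[a-\bar c]^+}$, $2^b$ and $2^M$, respectively. We now prove
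\begin{align}
I(Q;Y,L|U,S,T)&\ge b-\rho_2-O(1),\label{eq:iQ}\\
I(U,S,T,Q;Y,L)&\ge\Phi+\rho_1-O(1),\label{eq:iall}\\
I(T,Q;Y,L|U,S)&\ge\Phi-[r-c]^+-O(1),\label{eq:iTQ}\\
I(U,S,T;Y,L|Q)&\ge\min\{\Phi,M\}-\delta-O(1),\label{eq:iU}\\
I(T;Y,L|U,S,Q)&\ge[a-\bar c]^++\rho_2-\delta-O(1).\label{eq:iT}
\end{align}

The Gaussian term from $Q$ gives \eqref{eq:iQ}. The vector $(2^{-\tau_1},-\gamma)/3$ is feasible in \eqref{eq:M}, which shows that $M\ge a-O(1)$ when $a\ge b+3$. Hence $h(Y|L)\ge\max\{M,b\}\ge\max\{a,b\}-O(1)$, and \eqref{eq:rho} gives \eqref{eq:iall}.

If $\rho_2=0$, the three Gaussian terms give \eqref{eq:iTQ}--\eqref{eq:iT} directly. For \eqref{eq:iTQ}, note that $\max\{a-\bar c,b\}+[r-c]^+$ is the fourth term of \eqref{eq:F0}. For the rest of this step, let $\rho_2>0$. Then the four gains in $\lambda$ have positive levels, $a=\ell_{sd}-\tau_1$, $\beta=b-\tau_2$ and $[a-\bar c]^+=\nu$.

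The values of $T_1$ arrive with spacing at least $2^{a-\rho}$. Lemma~\ref{lem:pam}, with the Gaussian term from $Q$, gives $h(Y|U,S,L)\ge\rho_2+\min\{a-\rho,b\}-1$. This entropy is also at least $b$. So the left side of \eqref{eq:iTQ} is at least $\min\{\max\{a,b\}-\rho,\,b\}-O(1)$. Now \eqref{eq:rho} and \eqref{eq:rho2} prove \eqref{eq:iTQ}.

By the choice of $x$,
\[
|g_{sd}g_{rw}-g_{rd}g_{sw}|\ge2^{\mu+\max\{\ell_{sw},\ell_{rw}\}}\,|1-1/x|,\qquad|1-1/x|\ge\frac{|x-1|}{1+|x-1|}\ge\frac\theta2 .
\]
Thus $M\ge\mu-\delta-O(1)$. By \eqref{eq:rho2}, $M-\rho_2\ge F_0-\delta-O(1)$, which proves \eqref{eq:iU}.

For \eqref{eq:iT}, observe that $(T_1,K_2)$ enters $Y$ as $2^{-\rho}(e_1T_1+e_2K_2)$, where $e_1=g_{sd}2^{-\tau_1}$ and $e_2=g_{rd}\gamma$. We have
\[
e_1/e_2=\lambda,\qquad2^a\le|e_1|<2^{a+1},\qquad2^{\beta-1}<|e_2|<2^{\beta+2}.
\]
In particular,
\begin{equation}\label{eq:x}
|x|>2^{|a-\beta|-2}.
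\end{equation}
By \eqref{eq:rho2}, two distinct values of $(T_1,K_2)$ produce points at distance at least
\[
2^{\min\{a,\beta\}-1-\rho}|tx+k|\ge2^{\nu-3}N|tx+k|
\]
for some integers $(t,k)\ne(0,0)$ with $|t|,|k|<2^{\rho_2}$. There are three cases.
\begin{itemize}
\item If $t=0$, then $|tx+k|\ge1$.
\item If $|t|>N$, then $|tx|>2^{\mu-F_0}\ge2^{\rho_2}$ by \eqref{eq:x} and \eqref{eq:rho2}, so again $|tx+k|\ge1$.
\item If $1\le|t|\le N$, then $N|tx+k|\ge\theta$ by \eqref{eq:Delta}.
\end{itemize}
Since $N\ge4$, the $2^{2\rho_2}$ points are $2^{\nu-3}\theta$-separated. Lemma~\ref{lem:pam}, with the Gaussian term from $T_2$, gives $h(Y|U,S,Q,L)\ge2\rho_2+\nu-\delta-4$. This proves \eqref{eq:iT}.

\emph{Step 5: the rates.} Choose $\kappa_0$ strictly larger than all the constants in \eqref{eq:iS}--\eqref{eq:iT}. If $\rho_1>0$, then $\rho\le c-\kappa_0\le b-\kappa_0$, so \eqref{eq:iQ} gives $R_L<I(Q;Y,L|U,S,T)$. By the chain rule, every constraint \eqref{eq:c3} with $R_{\mathcal A}=0$ is then satisfied or waived. Start with
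\begin{align*}
R_S&=\big[\rho_1+[r-c]^+-\kappa_0\big]^+,\\
R_T&=\big[\min\{[a-\bar c]^++\rho_2-\delta,\ \Phi-[r-c]^+-\rho_1\}-\kappa_0\big]^+ .
\end{align*}
We have $[r-c]^++[a-\bar c]^+=\nu$ and $\nu+\rho\ge\Phi-\kappa_0-1$. Hence $R_S+R_T\ge\Phi-\delta-3\kappa_0-1$. If this sum exceeds $[\min\{\Phi,M\}-\delta-\kappa_0]^+$, reduce the rates until it equals that value. All constraints of Theorem~\ref{thm:ef} now hold by \eqref{eq:iS}--\eqref{eq:iT}. With \eqref{eq:O1}, this proves \eqref{eq:goal}.

\emph{Step 6: the size of $\Delta$.} If $|h_{sr}|\ge|h_{sd}|$, then $r=m\ge c$. If $|h_{sr}|\ge|h_{sw}|$, then $r\ge\ell_{sw}-\tau_1\ge c$. In both cases $F_0\le m\le\nu+r$, so $\Delta=0$.

For the second assertion we may assume $F_0>\nu+r$. The levels fix $N$, and \eqref{eq:x} holds because its derivation used only $c\ge1$ and $m=a$. Condition on all gains except $g_{sd}$ if $x=\lambda$, or except $g_{rd}$ if $x=1/\lambda$. Then $|x|$ is uniform on an interval $[z,2z)$ with $z\ge1/4$. For every positive integer $j$ and $0<\epsilon\le1$,
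\[
\Pr\{\langle jx\rangle<\epsilon/N\}\le\frac{2\epsilon}N\cdot\frac{jz+1}{jz}\le\frac{10\epsilon}N,\qquad\Pr\{|x-1|<\epsilon\}\le8\epsilon .
\]
A union bound gives $\Pr\{\theta<\epsilon\}\le18\epsilon$, which completes the proof.

\section{Proof of Theorem~\ref{thm:deaf}}\label{ap:deaf}

In this appendix constants may depend on the $h_{ij}$, but not on $n$ or $P$. Here $r=0$, $\nu=O(1)$ and $F_0=\frac14\log P+O(1)$. Theorem~\ref{thm:up} therefore gives $C_s\le\frac14\log P+O(1)$.

\emph{Irrational $\lambda$.} Since $\lambda\ne1$, we have $F=F_0$ for large $P$. If $\lambda$ is badly approximable, so is $1/\lambda$. Then $N\langle tx\rangle\ge t\langle tx\rangle$ is bounded away from zero, and $\Delta=O(1)$.

For a general irrational $\lambda$, take $P=4^j$. For large $j$, the number $x$ does not depend on $j$, and $N$ is a constant multiple of $2^{j/2}$. If $q$ is the denominator of a convergent of $x$, then $\langle tx\rangle>1/(2q)$ for $1\le t<q$~\cite{Khinchin}. For each large such $q$, choose $j$ with $q/2\le N<q$. Then $\theta\ge\min\{1/4,|x-1|\}$. So $\Delta$ is bounded along a sequence $P\to\infty$, and Theorem~\ref{thm:gap} gives $D=1/2$.

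\emph{Rational $\lambda$.} We use two known inequalities for discrete variables of finite entropy in an abelian group:
\begin{align}
H(A-B)+H(C)&\le H(A-C)+H(C-B)&&\text{if $C$ is independent of $(A,B)$},\label{eq:ruzsa}\\
H(A+B+C)+H(A)&\le H(A+B)+H(A+C)&&\text{if $A,B,C$ are independent}.\label{eq:kv}
\end{align}
The first is the entropic Ruzsa inequality~\cite{Tao}. It follows from submodularity, because $(A-C,C-B)$ and $(A,B)$ each determine $A-B$ and together determine $(A,B,C)$. The second is due to Kaimanovich and Vershik~\cite{KV}.

\begin{lem}\label{lem:dilate}
For each nonzero rational $\omega$ there is a constant $\kappa_\omega$ with the following property. Let $A,B$ be independent, $\mathbb Q^n$-valued and of finite entropy, and let $\Sigma_i$ be a sum of $2^i$ independent copies of $B$. Then, for every integer $j\ge1$,
\[
H(A+\omega B)-H(A)\le2^j\big[H(A+B)-H(A)\big]+\frac{\kappa_\omega}jH(\Sigma_j).
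\]
\end{lem}
\begin{IEEEproof}
Choose $0\le i<j$ with $\sigma:=H(\Sigma_{i+1})-H(\Sigma_i)\le H(\Sigma_j)/j$. Let $S,S',S''$ be independent copies of $\Sigma_i$, independent of $A$. We first recall the dilation estimate of~\cite{WSV}, with an induction as in~\cite{GGMT}.

Put $d_k=H(S+kS')-H(S)$, so that $d_0=0$ and $d_1=\sigma$. Inequality \eqref{eq:ruzsa} with $C=-S''$ gives $d_{-1}\le2\sigma$. By \eqref{eq:kv} and symmetry, $H(S\pm S'-S'')\le H(S)+3\sigma$. Applying \eqref{eq:ruzsa} to $(S\pm S',-kS',S'')$ gives $d_{k\pm1}\le d_k+3\sigma$, so $d_k\le3|k|\sigma$. Write $\omega=k/l$ and $\kappa_\omega=3(|k|+|l|)$. Applying \eqref{eq:ruzsa} to $(kS',lS,-S'')$ gives
\[
H(\omega S'-S)=H(kS'-lS)\le H(S)+\kappa_\omega\sigma .
\]

Adding independent terms cannot decrease entropy. So \eqref{eq:ruzsa}, applied to $(A,-\omega S',-S)$, gives
\[
H(A+\omega B)\le H(A+\omega S')\le H(A+S)+\kappa_\omega\sigma .
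\]
Iterating \eqref{eq:kv} gives $H(A+S)-H(A)\le2^i[H(A+B)-H(A)]$, and the lemma follows.
\end{IEEEproof}

Fix an integer $j\ge8\kappa_{1/\lambda}$, let $P\ge1$, and put $H_0=\frac n2\log P$. Given a code of rate $R$ as in Appendix~\ref{ap:up}, let $A=\lfloor g_{sw}\bX_1\rfloor$ and $B=\lfloor g_{rw}\bX_2\rfloor$. Since $h_{sr}=0$, $B$ is independent of $(W,A)$. Up to bounded errors in each coordinate, the noiseless parts of $\bY$ and $\bY_2$ are $(h_{rd}/h_{rw})(\lambda A+B)$ and $A+B$. As in \eqref{eq:fano} and \eqref{eq:sec},
\begin{equation}\label{eq:rat}
nR\le I(W;\lambda A+B)+O(n),\qquad I(W;A+B)=O(n).
\end{equation}
By Lemma~\ref{lem:round}, any fixed rational combination of copies of $A$ and $B$, dependent or not, has entropy at most $H_0+O(n)$. Define the nonnegative numbers
\[
\delta_1=H(\lambda A+B|W)-H(B),\qquad\delta_2=H(A+B)-H(A).
\]
Then \eqref{eq:rat} gives $nR\le H_0-H(B)-\delta_1+O(n)$. With data processing it also gives
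\[
nR\le I(W;A)+O(n)\le H(A)+H(B)-H(A+B|W)+O(n)\le H(B)-\delta_2+O(n).
\]
Adding these,
\begin{equation}\label{eq:slack}
\delta_1+\delta_2\le H_0-2nR+O(n).
\end{equation}

Apply Lemma~\ref{lem:dilate} with $\omega=1/\lambda$ to the pair $(A,B)$. Then apply it to the pair $(B,\lambda A)$ conditioned on each value of $W$, and average. This yields
\begin{align*}
H(\lambda A+B)&\le H(A)+2^j\delta_2+H_0/8+O(n),\\
H(A+B|W)&\le H(B)+2^j\delta_1+H_0/8+O(n).
\end{align*}
By \eqref{eq:rat}, $nR\le H(\lambda A+B)-H(B)+O(n)$ and $H(A)\le H(A+B|W)+O(n)$. Together with \eqref{eq:slack}, these inequalities give
\[
nR\le2^j(H_0-2nR)+H_0/4+O(n).
\]
Therefore $D\le(2^j+\frac14)/(2^{j+1}+1)<\frac12$.

\end{document}
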